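\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\it #1.}]}{\hfill\qedsymbol\endtrivlist}

\newcommand\Int{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\symp{\mathrm{sp}}
\newcommand\orth{\mathrm{o}}
\newcommand\Par{\mathcal{P}}
\newcommand\Even{\mathcal{E}}
\newcommand\Odd{\mathcal{O}}
\newcommand\DD{\mathcal{D}}
\newcommand\KK{\mathcal{K}}
\newcommand\Sym{\mathcal{S}}
\newcommand\ep{\varepsilon}
\newcommand\ev{\operatorname{ev}}
\newcommand\rec[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Intermediate Macdonald Polynomials \\ and \\
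Products of Macdonald Polynomials of Rectangular Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Okada proved that four sums of $(k,n-k)$-symplectic characters over the partitions in a rectangle factor into classical group characters.
We lift these identities to Macdonald polynomials.
For every $k$ we give a five-parameter deformation.
For $k=n$ we prove a deeper analogue: the product of two rectangular Macdonald polynomials of type $B_n$, $C_n$ or $D_n$ expands with completely factored coefficients.
This extends Rogers' linearization formula to arbitrary rank, and evaluates a double Koornwinder integral attached to the quaternionic Grassmannian.
We also show that, for $0<k<n$, an analogue of this second kind exists in type $B$ only if $q=0$ or $q=t$.
\par
Mathematics Subject Classification (MSC2020): 05E05 (primary), 33D52, 05E10 (secondary)
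\end{abstract}

\section{Introduction}

The starting point of this paper is a theorem of Okada \cite{Okada2021} on Proctor's intermediate symplectic characters \cite{Proctor1988}
\begin{equation}
\label{eq:int_symp}
\symp^{(k,n-k)}_\lambda(x_1,\dots,x_n)
=\sum_\mu \symp_\mu(x_1,\dots,x_k)\,s_{\lambda/\mu}(x_{k+1},\dots,x_n).
\end{equation}
It explains the formula of Hopkins and Lai \cite{HL2021} for shifted plane partitions of shifted double staircase shape.
Our aim is to lift this theorem from Weyl characters to Macdonald polynomials, and to determine how far such a lift can go.
The theorem consists of four identities, of which the first is the following.

\begin{theorem}
\label{thm:Okada}
(Okada \cite[Theorem~3.1 (1)]{Okada2021})
For $0\le k\le n$ and nonnegative integers $m$ and $a$,
$$
\sum_{\lambda\subset(m^n)}\symp^{(k,n-k)}_{\lambda+(a^n)}
=\orth^B_{((m/2)^n)}(x_1,\dots,x_n)\,\symp_{((m/2+a)^k)}(x_1,\dots,x_k)\,(x_{k+1}\cdots x_n)^{m/2+a}.
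$$
\end{theorem}

For $k=0$ this is Macdonald's bounded Littlewood identity, whose $(q,t)$-analogue is due to Rains and Warnaar \cite{RW2021}.
For $k=n$ it is equivalent to the decomposition of a tensor product of two rectangular representations \cite{Okada1998}.
To our knowledge, no $(q,t)$-analogue was known for $k>0$ beyond small rank or small $m$.
Yanagida \cite{Yanagida2022} reports an unsuccessful attempt to define a Macdonald version of (\ref{eq:int_symp}), and the general product rules of Yip \cite{Yip2012} and Yamaguchi \cite{Yamaguchi2020} are sums over alcove walks.

Our first result (Theorem~\ref{thm:allk}) deforms all four identities, for all $k$, with five parameters.
It includes a Hall--Littlewood analogue.
Its proof is a short symmetrization argument from \cite{RW2021}, and uses no Pfaffians.
For generic $q$, however, the deformed characters with $k=n$ are not Macdonald polynomials.
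The main result of this paper (Theorem~\ref{thm:main}) is an analogue of the case $k=n$ in which every character is replaced by a Macdonald polynomial.
With the notation
$$
\varphi(u)=\frac{1-tu}{1-qu},
$$
it reads as follows in type $B_n$.

\begin{theorem}
\label{thm:intro}
(the case $X=B$ of Theorem~\ref{thm:main})
For integers $0\le m\le l$,
\begin{multline*}
P^B_{((m/2)^n)}P^B_{((l/2)^n)}
=\sum_{\lambda\subset(m^n)}
\frac{\prod_{(i,j)\in\lambda,\ \lambda'_j-i\text{ even}}
\varphi(q^{\lambda_i-j}t^{\lambda'_j-i})\,\varphi(q^{m+l-\lambda_i-j}t^{\lambda'_j+i-1})}
{\prod_{(i,j)\in\lambda,\ i\text{ odd}}\varphi(q^{m-j}t^{i-1})\,\varphi(q^{l-j}t^{i-1})}
\\
\times P^B_{((m+l)/2-\lambda_n,\dots,(m+l)/2-\lambda_1)}.
\end{multline*}
\end{theorem}

For $q=t$ all coefficients are $1$, and we recover the case $k=n$ of Theorem~\ref{thm:Okada}.
For $n=1$ we obtain Rogers' linearization formula for the continuous $q$-ultraspherical polynomials \cite[Section~8.5]{GR}.
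As $q^l\to0$ the coefficients become those of \cite[Theorem~1.1]{RW2021}.
In a dual form (Corollary~\ref{cor:vanish}), the main theorem evaluates a double Koornwinder integral of a kind that Rains suggested, without formulating a conjecture, in \cite[Section~8]{Rains2005}.

One would like an identity of this stronger kind for every $k$.
Proposition~\ref{prop:sharp} shows that for $0<k<n$ there is none, unless $q=0$ or $q=t$.
These are exactly the cases supplied by Theorem~\ref{thm:allk}.

The paper is arranged as follows.
Section~2 collects the known results we use and defines intermediate Macdonald polynomials.
In Section~3 we state the two theorems, prove the first, and reformulate the second in terms of power series.
Section~4 proves the main theorem, and Section~5 contains the two results just mentioned.

\section{Macdonald polynomials}

In this section we fix notation and recall four known results.

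\subsection{Notation}

Unless stated otherwise, $q$ and $t$ are indeterminates and $\FF$ is the algebraic closure of $\mathbb{Q}(q,t)$.
We follow \cite{Macdonald1995} for partitions and for the Macdonald polynomials $P_\lambda$ of type $A$.
Thus $b_\lambda=\prod_{(i,j)\in\lambda}\varphi(q^{\lambda_i-j}t^{\lambda'_j-i})$.
A factor containing $u^\pm$ stands for the product of the factors with $u$ and $u^{-1}$.
Let $T_i$ be the substitution $x_i\mapsto qx_i$, and put
$$
A_i^\ep(x)=\prod_{j\ne i}\frac{1-tx_i^\ep x_j^\pm}{1-x_i^\ep x_j^\pm}\qquad(\ep=\pm1).
$$
The Koornwinder polynomials $K_\lambda(x;t_0,t_1,t_2,t_3)$ \cite{Koornwinder1992} are the monic eigenfunctions of
$$
\KK=\sum_{i=1}^n\sum_{\ep=\pm1}\frac{\prod_{r=0}^3(1-t_rx_i^\ep)}{(1-x_i^{2\ep})(1-qx_i^{2\ep})}A_i^\ep(x)(T_i^\ep-1),
$$
with eigenvalues $\sum_i\big(t_0t_1t_2t_3q^{-1}t^{2n-i-1}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1)\big)$.

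For $X\in\{B,C,D\}$ (with $n\ge2$ if $X=D$), let $P^X_\kappa$ be the monic Macdonald polynomial of type $X_n$ \cite{Macdonald2003} for the weight function
$$
\prod_{i<j}\frac{(x_i^\pm x_j^\pm;q)_\infty}{(tx_i^\pm x_j^\pm;q)_\infty}\prod_iw^X(x_i^\pm),
\qquad
w^B(x)=\frac{(x;q)_\infty}{(tx;q)_\infty},\quad
w^C(x)=\frac{(x^2;q^2)_\infty}{(qtx^2;q^2)_\infty},\quad w^D=1.
$$
Here $\kappa$ is a dominant weight, which may be half-integral if $X\neq C$.
For $q=t$ these are the Weyl characters.
We have $P^C_\lambda=K_\lambda(x;\pm\sqrt q,\pm\sqrt{qt})$.
For $X\in\{B,D\}$, the $P^X_\kappa$ are eigenfunctions of
\begin{equation}
\label{eq:macop}
\sum_{i,\ep}\omega(x_i^\ep)A_i^\ep(x)T_i^\ep,
\qquad
\omega(u)=\frac{1-tu}{1-u}\ \ (X=B),\qquad \omega(u)=1\ \ (X=D).
\end{equation}

We write $\overline\kappa=(\kappa_1,\dots,\kappa_{n-1},-\kappa_n)$ and
$$
\rec{m;\lambda}=(m/2-\lambda_n,\dots,m/2-\lambda_1),\qquad \rec m=((m/2)^n).
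$$
A Laurent polynomial $p$ has \emph{width} $M$ if it is invariant under the Weyl group of $X_n$ and all its exponents lie in $\{-M/2,-M/2+1,\dots,M/2\}$.
In that case
$$
p^{[M]}(z)=(z_1\cdots z_n)^{M/2}p(z_1^{-1},\dots,z_n^{-1})
$$
is a symmetric polynomial.
For example, $P^X_{\rec m}$ has width $m$.

Let $\Par^B$ be the set of all partitions, $\Par^C$ the set of those with even rows, and $\Par^D$ the set of those with even columns.
We write $\Par^X(m^n)$ for the subset of $\Par^X$ contained in $(m^n)$, and $\Odd'(m^n)$ for the set of $\lambda\subset(m^n)$ with $\lambda'_1,\dots,\lambda'_m$ all odd.
Define sets of boxes of $\lambda$ by
\begin{align*}
&H=\{(i,j):\lambda'_j-i\text{ even}\},\quad J=\{(i,j):i\text{ odd}\} &&(X=B,D),\\
&H=J=\{(i,j):j\text{ odd}\} &&(X=C).
\end{align*}
Put $\gamma=1,q,t^{-2}$ for $X=B,C,D$ respectively, and
\begin{equation}
\label{eq:L}
L^X_\lambda(S_1,S_2)=
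\frac{\prod_{(i,j)\in H}\varphi(q^{\lambda_i-j}t^{\lambda'_j-i})\,
\varphi(\gamma S_1S_2q^{-\lambda_i-j}t^{\lambda'_j+i-1})}
{\prod_{(i,j)\in J}\varphi(S_1q^{-j}t^{i-1})\,\varphi(S_2q^{-j}t^{i-1})},
\qquad
c^X_\lambda(S)=L^X_\lambda(S,0).
\end{equation}

\subsection{Known results}

\begin{prop}
\label{prop:RW}
(Rains--Warnaar \cite[Theorem~1.1 and Section~4.1]{RW2021})
For $m\ge0$, with $m$ even if $X=C$,
$$
\sum_{\lambda\in\Par^X(m^n)}c^X_\lambda(q^m)P_\lambda=\big(P^X_{\rec m}\big)^{[m]}.
$$
For $m>0$ we also have $\sum_{\lambda\in\Odd'(m^n)}c^D_\lambda(q^m)P_\lambda=\big(P^D_{\overline{\rec m}}\big)^{[m]}$.
\end{prop}

For $X\in\{B,D\}$, let $\rho=(n-\frac12,\dots,\frac12)$ or $(n-1,\dots,0)$ be the Weyl vector, $\rho^\vee$ the dual one, and
$$
\ev_\kappa=P^X_\kappa(t^{\rho^\vee})=t^{-(\kappa,\rho^\vee)}\prod_{\alpha>0}
\frac{(t^{(\rho,\alpha^\vee)+1};q)_{(\kappa,\alpha^\vee)}}{(t^{(\rho,\alpha^\vee)};q)_{(\kappa,\alpha^\vee)}}.
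$$
The next result is the Pieri rule given by the duality theorem.
The $h^p_\nu$ are the coefficients of the invariant difference operator attached to $p$.

\begin{prop}
\label{prop:Pieri}
(Cherednik \cite{Cherednik1995}, Macdonald \cite[Chapters~4 and 5]{Macdonald2003})
Let $p$ have width $M$.
\begin{enumerate}
\item[(1)] The product $pP^X_\kappa$ is a linear combination of the $P^X_{\kappa+\nu}$ with $|\nu_i|\le M/2$ for all $i$.
\item[(2)] Let $X\in\{B,D\}$. The coefficient of $P^X_{\kappa+\nu}$ is $h^p_\nu(q^\kappa t^\rho)\ev_\kappa/\ev_{\kappa+\nu}$.
Here $h^p_\nu(y)$ is a rational function of the $y^{\alpha^\vee}$, regular when no $y^{\alpha^\vee}$ lies in $q^\Int$.
Moreover $h^{wp}_{w\nu}(wy)=h^p_\nu(y)$ for every signed permutation $w$.
\end{enumerate}
\end{prop}

\begin{prop}
\label{prop:branch}
(Rains \cite[Section~5]{Rains2005})
If $\kappa$ is dominant for $D_{n+1}$ and $\kappa_{n+1}\ge0$, then
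$$
P^D_\kappa(x_1,\dots,x_n,1)=\sum_{\kappa_1\ge\eta_1\ge\kappa_2\ge\dots\ge\eta_n\ge\kappa_{n+1}}d_{\kappa\eta}P^B_\eta(x_1,\dots,x_n)
$$
for some $d_{\kappa\eta}\in\FF$, where $\eta_i\equiv\kappa_1\bmod\Int$.
\end{prop}

Rains' statement is that $K_\lambda(x,t_0;t_0,t_1,t_2,t_3)$ is a combination of the $K_\mu(x;tt_0,t_1,t_2,t_3)$ with $\lambda/\mu$ a horizontal strip.
Proposition~\ref{prop:branch} is the case $(1,-1,\pm\sqrt q)$ for integral $\kappa$, and the case $(1,-q,\pm\sqrt q)$, multiplied by $\prod_i(x_i^{1/2}+x_i^{-1/2})$, for half-integral $\kappa$.
For $\eta=(\kappa_1,\dots,\kappa_n)$ we have $d_{\kappa\eta}=1$, because $x^\eta x_{n+1}^j$ occurs in $P^D_\kappa$ only for $j=\kappa_{n+1}$.
In particular $P^D_{\rec m}(x,1)=P^B_{\rec m}(x)$.

From now on $K_\lambda(y)$ means $K_\lambda(y;\pm\sqrt t,\pm\sqrt{qt})$, and $\check P_\kappa$ is $P^C_\kappa$ with $q$ and $t$ interchanged.
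For $y=(y_1,\dots,y_r)$, let $I_r$ be the functional that extracts the coefficient of $K_\emptyset=1$ in the basis $\{K_\lambda(y)\}$.

\begin{prop}
\label{prop:Mimachi}
(Mimachi \cite{Mimachi2001})
We have
$$
\prod_{i=1}^n\prod_{b=1}^r(x_i+x_i^{-1}-y_b-y_b^{-1})
=\sum_{\lambda\subset(n^r)}(-1)^{|\lambda|}K_\lambda(y)\check P_{\rec{2r;\lambda'}}(x).
$$
\end{prop}

In particular, $I_r$ maps the left hand side to $\check P_{\rec{2r}}(x)$.

\subsection{Intermediate Macdonald polynomials}

Let $0\le k\le n$, and let $\tau,\tau_1,\tau_2$ be parameters.
For $\ep\in\{\pm1\}^k$ write $x^\ep=(x_1^{\ep_1},\dots,x_k^{\ep_k},x_{k+1},\dots,x_n)$.
Put
$$
\Theta(x)=\prod_{i=1}^k\frac{(1-\tau_1/x_i)(1-\tau_2/x_i)}{1-x_i^{-2}}\prod_{1\le i<j\le k}\frac{1-\tau/(x_ix_j)}{1-1/(x_ix_j)},
$$
$$
\Sym_k^+f=\sum_\ep f(x^\ep)\Theta(x^\ep),\qquad
\Sym_k^-f=\sum_\ep\ep_1\cdots\ep_kf(x^\ep)\Theta(x^\ep).
$$

\begin{definition}
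The \emph{intermediate Macdonald polynomial} is
$$
P^{(k,n-k)}_\lambda=\Sym^+_kP_\lambda(x_1,\dots,x_n)
=\sum_\mu\big(\Sym_k^+P_\mu(x_1,\dots,x_k)\big)P_{\lambda/\mu}(x_{k+1},\dots,x_n).
$$
\end{definition}

If $\tau=\tau_1=\tau_2=0$, then $\Sym_k^+s_\mu=\symp_\mu$, as one sees by summing first over the symmetric group in Weyl's character formula.
If in addition $q=t$, then $P^{(k,n-k)}_\lambda=\symp^{(k,n-k)}_\lambda$ by (\ref{eq:int_symp}).
Similarly, if $q=0$ and $\tau=t$, then $\Sym_k^+P_\mu$ is $(\tau_1\tau_2;t)_{k-l(\mu)}$ times the Hall--Littlewood polynomial of type $BC_k$ with parameters $t,\tau_1,\tau_2$ \cite{Venkateswaran2015}.

\section{Summation identities}

In this section we state our theorems, prove the first, and set up the proof of the second.

\subsection{Main theorems}

For $a\in\frac12\Int$ we put $P_{\lambda+(a^n)}=(x_1\cdots x_n)^aP_\lambda$.

\begin{theorem}
\label{thm:allk}
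Let $0\le k\le n$, $m\ge0$ and $a\in\frac12\Int_{\ge0}$, and let $q,t,\tau,\tau_1,\tau_2$ be indeterminates.
\begin{enumerate}
\item[(1)] For $X=B$, and for $X=C$ with $m$ even,
$$
\sum_{\lambda\in\Par^X(m^n)}c^X_\lambda(q^m)P^{(k,n-k)}_{\lambda+(a^n)}
=P^X_{\rec m}(x)\cdot\Sym_k^+\big((x_1\cdots x_k)^{m/2+a}\big)\cdot(x_{k+1}\cdots x_n)^{m/2+a}.
$$
\item[(2)] For $m>0$,
\begin{multline*}
\Big(\sum_{\lambda\in\Par^D(m^n)}\pm\sum_{\lambda\in\Odd'(m^n)}\Big)c^D_\lambda(q^m)P^{(k,n-k)}_{\lambda+(a^n)}
\\
=(\pm1)^n\big(P^D_{\rec m}\pm P^D_{\overline{\rec m}}\big)(x)\cdot\Sym_k^\pm\big((x_1\cdots x_k)^{m/2+a}\big)\cdot(x_{k+1}\cdots x_n)^{m/2+a}.
\end{multline*}
\end{enumerate}
\end{theorem}

Take $q=t$ and $\tau=\tau_1=\tau_2=0$.
Then all coefficients equal $1$, and
$$
\Sym_k^+\big((x_1\cdots x_k)^b\big)=\symp_{(b^k)},\qquad
\Sym_k^-\big((x_1\cdots x_k)^b\big)=\frac{\orth^D_{((b+1)^k)}}{\prod_{i\le k}(x_i-x_i^{-1})},
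$$
in the notation of \cite{Okada2021}.
Moreover
\begin{equation}
\label{eq:CD}
P^D_{\kappa+(1^n)}-P^D_{\overline{\kappa+(1^n)}}=\symp_\kappa\prod_{i=1}^n(x_i-x_i^{-1})\qquad(q=t).
\end{equation}
So Theorem~\ref{thm:allk} reduces to the four identities of \cite[Theorem~3.1]{Okada2021}.

\begin{demo}{Proof of Theorem~\ref{thm:allk}}
The argument is the classical one behind Brauer's tensor product rule.
If $G$ is invariant under each inversion $x_i\mapsto x_i^{-1}$, then $\Sym_k^+(Gf)=G\,\Sym_k^+f$.
If $G$ changes sign under each inversion, then $\Sym_k^+(Gf)=G\,\Sym_k^-f$.
The polynomials $P^B_{\rec m}$, $P^C_{\rec m}$ and $P^D_{\rec m}+P^D_{\overline{\rec m}}$ are of the first kind, and $P^D_{\rec m}-P^D_{\overline{\rec m}}$ is of the second.
Now multiply the identities of Proposition~\ref{prop:RW} by $(x_1\cdots x_n)^a$ and apply $\Sym_k^+$.
\end{demo}

The following is the main theorem.

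\begin{theorem}
\label{thm:main}
Let $0\le m\le l$ be integers.
\begin{enumerate}
\item[(1)] For $X\in\{B,C,D\}$, with $m$ and $l$ even if $X=C$,
$$
P^X_{\rec m}P^X_{\rec l}=\sum_{\lambda\in\Par^X(m^n)}L^X_\lambda(q^m,q^l)\,P^X_{\rec{m+l;\lambda}}.
$$
\item[(2)] We have
$$
P^D_{\overline{\rec m}}P^D_{\rec l}=\sum_{\mu\in\Par^D(m^{n-1})}L^B_\mu(q^m,q^l)\,P^D_{\rec{m+l;(m,\mu_1,\dots,\mu_{n-1})}}.
$$
\end{enumerate}
\end{theorem}

For $q=t$ this gives the case $k=n$ of all four of Okada's identities, with $\lambda$ replaced by its complement in $(m^n)$.
For the first, take $X=B$ and $l=m+2a+1$, and divide by $\prod_i(x_i^{1/2}+x_i^{-1/2})$.
For the second, take $X=C$ and $l=m+2a$.
For the last two, take $X=D$ and $l=m+2a+2$, and use (\ref{eq:CD}).

The proof has three steps.
\begin{enumerate}
\item[(a)] We interpolate the coefficients by rational functions of $S_1=q^m$ and $S_2=q^l$.
\item[(b)] In type $D$ we show that these functions vanish at certain points $S_1=q^Mt^{-2r}$. Comparing zeros with poles then determines them up to a function of $S_1S_2$.
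\item[(c)] We fix that function by a Weyl group symmetry. The other cases are deduced from type $D$.
\end{enumerate}

\subsection{Formal eigenfunctions}

Let $X\in\{B,D\}$, and put $\theta=\omega(\infty)$, so that $\theta=t$ or $1$.
We work with symmetric power series in $z=(z_1,\dots,z_n)$, in the degree topology, and omit terms indexed by partitions of length greater than $n$.
For an indeterminate $S$, put
\begin{gather*}
\DD(S)=\sum_{i=1}^n\Big(\omega(z_i)A_i^{+1}(z)T_i+S\,\omega(z_i^{-1})A_i^{-1}(z)T_i^{-1}\Big),
\\
\chi_\lambda(S)=\sum_{i=1}^n\big(t^{n-i}q^{\lambda_i}+\theta St^{n+i-2}q^{-\lambda_i}\big).
\end{gather*}
By (\ref{eq:macop}), $(P^X_\kappa)^{[l]}$ is an eigenfunction of $\DD(q^l)$ whenever $P^X_\kappa$ has width $l$.
The series in the next lemma are special cases of Rains' virtual Koornwinder polynomials \cite[Section~7]{Rains2005}.
We prove the properties that we need.

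\begin{lemma}
\label{lem:F}
The operator $\DD(S)$ has a unique eigenfunction of the form
$$
F_\lambda(S)=P_\lambda(z)+\sum_{\mu\supsetneq\lambda}f_{\lambda\mu}(S)P_\mu(z),\qquad f_{\lambda\mu}\in\FF(S),
$$
and its eigenvalue is $\chi_\lambda(S)$. It has the following properties.
\begin{enumerate}
\item[(1)] The $f_{\lambda\mu}$ do not depend on $n$. They are regular at $S=0$ and at $S=t^{-2r}$ for $r\ge0$.
\item[(2)] $F_\lambda(0)=F_\emptyset(0)P_\lambda$.
\item[(3)] If $|\lambda|\le N$ and $l>2N$, then $F_\lambda(q^l)\equiv(P^X_{\rec{l;\lambda}})^{[l]}$ modulo terms of degree greater than $N$.
\item[(4)] $F_\emptyset(S)=\sum_{\lambda\in\Par^X}c^X_\lambda(S)P_\lambda$. In particular $F_\emptyset(q^m)=(P^X_{\rec m})^{[m]}$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Put
$$
D_j^+=\sum_iz_i^j\prod_{i'\ne i}\frac{tz_i-z_{i'}}{z_i-z_{i'}}\,T_i,\qquad
D_j^-=\sum_iz_i^j\prod_{i'\ne i}\frac{z_i-tz_{i'}}{z_i-z_{i'}}\,T_i^{-1}.
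$$
Then $\DD(S)=\sum_{j\ge0}(\Gamma_j^+D_j^++S\,\Gamma_j^-D_j^-)$, where the symmetric polynomials $\Gamma_j^\pm$ are defined by
$$
\sum_j\Gamma_j^+u^j=\omega(u)\frac{1-u^2}{1-tu^2}\prod_i\frac{1-tuz_i}{1-uz_i},\qquad
\sum_j\Gamma_j^-u^j=\omega(u^{-1})\frac{1-u^2}{t-u^2}\prod_i\frac{t-uz_i}{1-uz_i}.
$$
The operators $D_0^\pm$ are diagonal in the basis $\{P_\lambda\}$ \cite[VI.4]{Macdonald1995}, and the term $j=0$ has eigenvalue $\chi_\lambda(S)$.
The terms with $j>0$ raise the degree.
By the Pieri rule, the span of $\{P_\mu:\mu\supset\lambda\}$ is an ideal.
It is stable under $D_0^\pm$, and hence under all $D_j^\pm$, because $[D_j^\pm,z_1+\dots+z_n]=(q^{\pm1}-1)D_{j+1}^\pm$.
So $\DD(S)$ is triangular with respect to inclusion of partitions.
The $\chi_\lambda(S)$ are distinct, so $F_\lambda(S)$ exists and is unique.

(1) Setting $z_n=0$ turns $\DD(S)$ into $t\DD(S)+1+\theta St^{2n-2}$ in $n-1$ variables, which gives the independence of $n$.
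At $S=0$ and $S=t^{-2r}$ the eigenvalues remain distinct, since the positive powers of $q$ in $\chi_\lambda$ determine $\lambda$.

(2) Let $\Omega$ be the product $\prod_{i<j}(tz_iz_j;q)_\infty/(z_iz_j;q)_\infty$, multiplied by $\prod_i(tz_i;q)_\infty/(z_i;q)_\infty$ if $X=B$.
Then $\DD(0)\,\Omega=\Omega D_0^+$ as operators, so $F_\lambda(0)=\Omega P_\lambda$.

(3) The $\chi_\mu(q^l)$ with $|\mu|\le N$ are distinct.
So, modulo higher terms, the eigenfunction $(P^X_{\rec{l;\lambda}})^{[l]}$ is a multiple of some $F_\mu(q^l)$.
Its component of lowest degree has leading monomial $z^\lambda$, with coefficient $1$.

(4) This follows from (3) and Proposition~\ref{prop:RW}, since $c^X_\lambda(q^m)=0$ for $\lambda_1>m$.
\end{demo}

For $\lambda\subset(m^n)$ we have $\ev_{\rec{m+l;\lambda}}/\ev_{\rec l}=C\,E_\lambda(q^l)$, where $C\neq0$ does not depend on $l$ and
\begin{equation}
\label{eq:E}
E_\lambda(s)=\prod_{i\le i'}\frac{(st^{i+i'};q)_{m-\lambda_i-\lambda_{i'}}}{(st^{i+i'-1};q)_{m-\lambda_i-\lambda_{i'}}}\ \ (X=B),\qquad
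E_\lambda(s)=\prod_{i<i'}\frac{(st^{i+i'-1};q)_{m-\lambda_i-\lambda_{i'}}}{(st^{i+i'-2};q)_{m-\lambda_i-\lambda_{i'}}}\ \ (X=D).
\end{equation}

\begin{lemma}
\label{lem:interp}
Let $p$ have width $m$, and write $p^{[m]}F_\mu(S)=\sum_\lambda R^p_{\lambda\mu}(S)F_\lambda(q^mS)$.
\begin{enumerate}
\item[(1)] $R^p_{\lambda\mu}=0$ unless $\lambda_i\le\mu_i+m$ for all $i$.
\item[(2)] For $\lambda\subset(m^n)$ we have $h^p_{\rec{m;\lambda}}(s^{1/2}t^\rho)=C\,R^p_{\lambda\emptyset}(s)E_\lambda(s)$.
\item[(3)] For every $l\ge m$ we have $pP^X_{\rec l}=\sum_{\lambda\subset(m^n)}R^p_{\lambda\emptyset}(q^l)P^X_{\rec{m+l;\lambda}}$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
By Lemma~\ref{lem:F} (3), for large $l$ the value $R^p_{\lambda\mu}(q^l)$ is the coefficient of $P^X_{\rec{m+l;\lambda}}$ in $pP^X_{\rec{l;\mu}}$.
Since $R^p_{\lambda\mu}$ is rational, (1) and (2) follow from Proposition~\ref{prop:Pieri}.
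At $s=q^l$ the left hand side of (2) is regular, and $E_\lambda$ is finite and nonzero.
So (3) follows from (2) and Proposition~\ref{prop:Pieri}.
\end{demo}

Define rational functions $R^X_\lambda$, independent of $n$, by
\begin{equation}
\label{eq:R}
F_\emptyset(S_1)F_\emptyset(S_2)=\sum_\lambda R^X_\lambda(S_1,S_2)F_\lambda(S_1S_2).
\end{equation}
For $p=P^X_{\rec m}$ we have $R^p_{\lambda\emptyset}(s)=R^X_\lambda(q^m,s)$.
Hence Theorem~\ref{thm:main} (1) for $X\in\{B,D\}$ follows from the next result.

\begin{theorem}
\label{thm:series}
For $X\in\{B,D\}$ we have $R^X_\lambda=L^X_\lambda$ if $\lambda\in\Par^X$, and $R^X_\lambda=0$ otherwise.
\end{theorem}

\section{Proof of the main theorem}

In Subsections~4.1 and 4.2 we take $X=D$.

\subsection{A kernel identity}

Put $\xi=(q/t)^{1/2}$, and for $y=(y_1,\dots,y_r)$ let
$$
\Pi(z;y)=\prod_{i=1}^n\prod_{b=1}^r\frac{(t\xi z_iy_b^\pm;q)_\infty}{(\xi z_iy_b^\pm;q)_\infty}
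=\sum_\mu\xi^{|\mu|}b_\mu P_\mu(z)P_\mu(y_1,y_1^{-1},\dots,y_r,y_r^{-1}).
$$
Let $U_{M,r}$ be the closed $\FF$-span of the series
\begin{equation}
\label{eq:G}
G=\Pi(z;y)\prod_{i=1}^n\pi(z_i),\qquad
\pi(u)=(1+u)^\delta(1-u)^{\delta'}\prod_a(1-uv_a^\pm),
\end{equation}
where $\delta,\delta'\in\{0,1\}$, $\deg\pi=M$ and $v_a,y_b\in\FF^\times$.
Note that $\prod_i\pi(z_i)=p^{[M]}$ for some $p$ of width $M$.
The following lemma is a variant of known kernel identities \cite{KNS2009,Atai2020}; part (2) is a case of Rains' Cauchy identity \cite{Rains2005}.

\begin{lemma}
\label{lem:kernel}
\begin{enumerate}
\item[(1)] The space $U_{M,r}$ is stable under $\DD(q^Mt^{-2r})$.
\item[(2)] We have $\Pi(z;y)=\sum_{l(\lambda)\le r}\xi^{|\lambda|}b_\lambda K_\lambda(y)F_\lambda(t^{-2r})$. In particular $I_r\Pi=F_\emptyset(t^{-2r})$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(1) The coefficients of $G$ are Laurent polynomials in the $v_a$ and $y_b$, so we may take these parameters generic.
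Put $S=q^Mt^{-2r}$ and
$$
\psi(u)=\frac{\pi(qu)}{\pi(u)}\prod_b\frac{1-\xi uy_b^\pm}{1-t\xi uy_b^\pm}.
$$
Then $T_iG=\psi(z_i)G$.
Since $u^M\pi(1/u)=\pm\pi(u)$ and $t\xi^2=q$, we also have $S\,T_i^{-1}G=\psi(z_i^{-1})G$.
Thus $\DD(S)G=G\sum_{i,\ep}\psi(z_i^\ep)A_i^\ep(z)$.

We apply the residue theorem to
$$
\psi(u)\frac{1-u^2}{1-tu^2}Y(u)\frac{du}u,\qquad
Y(u)=\prod_i\frac{1-tuz_i^\pm}{1-uz_i^\pm}=t^n\prod_i\frac{(1-tuz_i)(1-z_i/(tu))}{(1-uz_i)(1-z_i/u)}.
$$
The residue at $u=z_i^\ep$ is $-(1-t)\psi(z_i^\ep)A_i^\ep(z)$.
There is no pole at $u=\pm1$.
The remaining poles are simple, and each residue is the value of $Y$ at the pole times a factor independent of $z$.
\begin{itemize}
\item At $u=0,\infty,\pm t^{-1/2}$, the value of $Y$ is constant.
\item At $u=v$, where $v=v_a^{\pm1}$, the series $YG$ is $t^nG$ with $v$ replaced by $tv$.
\item At $u=1/(t\xi w)$, where $w=y_b^{\pm1}$, the series $YG$ is $t^nG$ with $w$ replaced by $qw$.
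\end{itemize}
Hence $\DD(S)G$ is a linear combination of series of the form (\ref{eq:G}).

(2) Take $M=0$. The residue at $u=1/(t\xi w)$, multiplied by $\Pi$, equals
$$
(1-t)\,t^{n-2r-1}\frac{(1-tw^2)(1-qtw^2)}{(1-w^2)(1-qw^2)}\prod_{b'\ne b}\frac{1-twy_{b'}^\pm}{1-wy_{b'}^\pm}\cdot\Pi\big|_{w\mapsto qw}.
$$
The contribution of the poles $0,\infty,\pm t^{-1/2}$ is found by comparing constant terms in $z$. This gives
$$
\big(\DD(t^{-2r})-\chi_\emptyset(t^{-2r})\big)\Pi=t^{n-2r-1}\KK_y\Pi,
$$
where $\KK_y$ is the Koornwinder operator in $y$ with parameters $\pm\sqrt t,\pm\sqrt{qt}$.
So the coefficient of $F_\lambda(t^{-2r})$ in $\Pi$ lies in the eigenspace of $\KK_y$ for the eigenvalue
$$
\sum_i\big(t^{2r+1-i}(q^{\lambda_i}-1)+t^{i-1}(q^{-\lambda_i}-1)\big).
$$
This eigenspace is spanned by $K_\lambda(y)$ if $l(\lambda)\le r$, and is zero otherwise.
In the first case, the expansion of $\Pi$ in the $P_\mu(z)$ shows that $y^\lambda$ has coefficient $\xi^{|\lambda|}b_\lambda$.
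\end{demo}

\subsection{Zeros and poles}

By Lemma~\ref{lem:F} (4), the coefficient of $P_\lambda$ in $F_\emptyset(S)$ is $0$ unless $\lambda\in\Par^D$, in which case it is a constant multiple of
\begin{equation}
\label{eq:cS}
\prod_{(i,j)\in\lambda,\ i\text{ odd}}\frac{1-Sq^{1-j}t^{i-1}}{1-Sq^{-j}t^i}.
\end{equation}
In particular, $F_\emptyset(S)$ is regular at $S=q^Mt^{-2r}$.

\begin{lemma}
\label{lem:inU}
For all $M,r\ge0$ we have $F_\emptyset(q^Mt^{-2r})\in U_{M,r}$.
\end{lemma}

\begin{demo}{Proof}
For $M=0$ this follows from Lemma~\ref{lem:kernel} (2), since in bounded degree $I_r$ is a finite combination of point evaluations.

For the induction step, note that $F_\emptyset(q)=\frac12\big(\prod_i(1+z_i)+\prod_i(1-z_i)\big)$.
Multiplication by it maps $U_{M,r}$ into $U_{M+1,r}$.
By Lemma~\ref{lem:interp} (1), the product $F_\emptyset(q)F_\emptyset(S)$ is $F_\emptyset(qS)$ plus a combination of the $F_{(1^j)}(qS)$ with $j>0$.
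Only even $j$ occur, because $\DD(S)$ commutes with $z\mapsto-z$.
Therefore
$$
F_\emptyset(qS)=\prod_{1\le j\le n/2}\frac{\DD(qS)-\chi_{(1^{2j})}(qS)}{\chi_\emptyset(qS)-\chi_{(1^{2j})}(qS)}\ \big(F_\emptyset(q)F_\emptyset(S)\big).
$$
The $j$th denominator is a nonzero constant times $1-St^{2j-1}$.
So we may put $S=q^Mt^{-2r}$ and apply Lemma~\ref{lem:kernel} (1).
\end{demo}

The next lemma confines the expansion to a hook, as happens for the super Macdonald polynomials of \cite{SV2009}.

\begin{lemma}
\label{lem:zero}
If $\lambda$ contains the box $(2r+1,M+1)$, then $R^D_\lambda(q^Mt^{-2r},S)=0$.
\end{lemma}

\begin{demo}{Proof}
We first show that $\Pi(z;y)F_\emptyset(S)$ involves only the $F_\mu(t^{-2r}S)$ with $l(\mu)\le2r$.
The coefficients are rational in $S$, so it suffices to treat $S=t^{-2r'}$ for all $r'$.
Let $y'$ be $r'$ further variables.
By Lemma~\ref{lem:kernel} (2) the product is then $I_{r'}\Pi(z;y,y')$.
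So the coefficient of $F_\mu$ is $0$ if $l(\mu)>r+r'$, and is $\xi^{|\mu|}b_\mu I_{r'}K_\mu(y,y')$ otherwise.

Apply $I_{r'}$ to Proposition~\ref{prop:Mimachi} for $(y,y')$ and $N\ge\mu_1$ variables $x_i$.
We find that $(-1)^{|\mu|}I_{r'}K_\mu(y,y')$ is the coefficient of $\check P_{\rec{2r+2r';\mu'}}$ in
$$
\prod_{i=1}^N\prod_{b=1}^r(x_i+x_i^{-1}-y_b-y_b^{-1})\cdot\check P_{\rec{2r'}}(x).
$$
The first factor has width $2r$.
By Proposition~\ref{prop:Pieri} (1), the coefficient vanishes unless $r+r'-\mu'_1\ge r'-r$, that is, unless $l(\mu)\le2r$.

Now multiply by $\prod_i\pi(z_i)$ and use Lemma~\ref{lem:interp} (1).
For $G$ as in (\ref{eq:G}), the product $GF_\emptyset(S)$ involves only the $F_\lambda(q^Mt^{-2r}S)$ with $\lambda_{2r+1}\le M$.
The same then holds for every element of $U_{M,r}$, and Lemma~\ref{lem:inU} completes the proof.
\end{demo}

\begin{prop}
\label{prop:D}
If $\lambda\notin\Par^D$, then $R^D_\lambda=0$.
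If $\lambda\in\Par^D$, then $R^D_\lambda=g^D_\lambda(S_1S_2)L^D_\lambda$ for a rational function $g_\lambda^D$ of one variable.
\end{prop}

\begin{demo}{Proof}
Put $S_1=S$ and $S_2=T/S$, and work over $\FF(T)$.
The product $P_\mu P_\nu$ involves only the $P_\kappa$ with $\kappa\supset\mu,\nu$, and $P_\kappa$ involves only the $F_\lambda(T)$ with $\lambda\supset\kappa$.
So $R^D_\lambda$ is an $\FF(T)$-linear combination of the products $c^D_\mu(S)c^D_\nu(T/S)$ with $\mu,\nu\in\Par^D$ contained in $\lambda$.

Let $J$ be the set of boxes of $\lambda$ in odd rows, and let $J^-=\{(i,j)\in J:(i+1,j)\in\lambda\}$.
The boxes of $\mu$ and $\nu$ in odd rows lie in $J^-$.
By (\ref{eq:cS}),
$$
R^D_\lambda(S,T/S)\prod_{(i,j)\in J^-}(1-Sq^{-j}t^i)(1-S^{-1}Tq^{-j}t^i)
$$
is a Laurent polynomial in $S$ with exponents between $-\#J^-$ and $\#J^-$.
By Lemma~\ref{lem:zero} and the symmetry in $S_1$ and $S_2$, it vanishes at the $2\#J$ distinct points $q^{j-1}t^{1-i}$ and $Tq^{1-j}t^{i-1}$, where $(i,j)\in J$.

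If $\lambda\notin\Par^D$, then $\#J>\#J^-$, so the Laurent polynomial is zero.
Otherwise $J=J^-$, and these zeros determine it up to a factor in $\FF(T)$.
Comparison with (\ref{eq:L}) gives the claim.
\end{demo}

\subsection{The remaining factor}

We first transfer Proposition~\ref{prop:D} to type $B$.

\begin{prop}
\label{prop:B}
For every $\mu$ we have $R^B_\mu=g^B_\mu(S_1S_2)L^B_\mu$ for a rational function $g^B_\mu$ of one variable.
\end{prop}

\begin{demo}{Proof}
Let $n\ge l(\mu)$, and let $l\ge m$ be large.
Expand $P^D_{\rec m}P^D_{\rec l}$ in $n+1$ variables by Lemma~\ref{lem:interp} (3), put $x_{n+1}=1$, and apply Proposition~\ref{prop:branch}.
The term $\lambda\in\Par^D$ can contribute to $P^B_{\rec{m+l;\mu}}$ only if $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_n\ge\lambda_{n+1}$.
This forces $\lambda=(\mu_1,\mu_1,\mu_3,\mu_3,\dots)$.
Hence
$$
R^B_\mu(q^m,q^l)=R^D_\lambda(q^m,q^l)\,d_{\rec{m+l;\lambda}\rec{m+l;\mu}}.
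$$
Since $\lambda$ and $\mu$ have the same odd rows, $L^D_\lambda/L^B_\mu$ is a function of $S_1S_2$.
So the value of $R^B_\mu/L^B_\mu$ at $(q^m,q^l)$ depends only on $m+l$.
These points are Zariski dense, so $R^B_\mu/L^B_\mu$ is invariant under $(S_1,S_2)\mapsto(qS_1,S_2/q)$.
It is therefore a function of $S_1S_2$.
\end{demo}

Now let $X\in\{B,D\}$, with $n$ even if $X=D$.
For $\lambda\in\Par^X(m^n)$ put $\lambda^c=(m-\lambda_n,\dots,m-\lambda_1)$.
Let $\sigma=\gamma t^{2n}$ and $s^*=1/(\sigma s)$.
We write $f\doteq g$ if $f$ is $g$ times a nonzero constant and a power of $s$.

The signed permutation $w:(y_1,\dots,y_n)\mapsto(y_n^{-1},\dots,y_1^{-1})$ belongs to the Weyl group.
It maps $s^{1/2}t^\rho$ to $(s^*)^{1/2}t^\rho$, and $\rec{m;\lambda}$ to $\rec{m;\lambda^c}$.
So Proposition~\ref{prop:Pieri} (2) and Lemma~\ref{lem:interp} (2) give
\begin{equation}
\label{eq:reflR}
R^X_\lambda(q^m,s)E_\lambda(s)\doteq R^X_{\lambda^c}(q^m,s^*)E_{\lambda^c}(s^*).
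\end{equation}
The product (\ref{eq:L}) has the same symmetry.

\begin{lemma}
\label{lem:refl}
Put $\Phi_\lambda(s)=L^X_\lambda(q^m,s)E_\lambda(s)$. Then $\Phi_\lambda(s)\doteq\Phi_{\lambda^c}(s^*)$.
\end{lemma}

\begin{demo}{Proof}
Suppose $f\doteq\prod_v(1-vs)^{n_v}$, where $v$ runs over monomials in $q$ and $t$.
Put $[f]=\sum_vn_vv\in\Int[q^{\pm1},t^{\pm1}]$.
This determines $f$ up to $\doteq$.
We have $[f(s^*)]=\sigma\overline{[f]}$, where the bar inverts $q$ and $t$.
Also $[\varphi(vs)]=(t-q)v$ and $[(vs;q)_j]=v(1-q^j)/(1-q)$.

Put $Q=q^m$, $u_i=q^{-\lambda_i}t^{i-1}$ and $u_{n+1}=t^n$.
With indices in $\{1,\dots,n\}$ and congruences modulo $2$, let
$$
O=\sum_{i\text{ odd}}u_i,\qquad V=\sum_{i\text{ even}}u_i,\qquad O^*=\sum_{i\equiv n}u_i,\qquad Z=\sum_{i\le i',\ i\equiv i'}u_iu_{i'}.
$$
Let $e=\lceil n/2\rceil$ and $O_0=1+t^2+\dots+t^{2e-2}$.
There are three contributions to $(1-q)[\Phi_\lambda]$.
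\begin{itemize}
\item The product over $J$ gives $(q-t)(O-O_0)$.
\item In the product over $H$, we group the boxes $(i,j)$ according to $i'=\lambda'_j$. This gives
$$
(t-q)\gamma Q\sum_{i\le i',\ i\equiv i'}u_i(tu_{i'}-u_{i'+1})=(t-q)\gamma Q\,(tZ-OV-t^nO^*).
$$
\item The factor $E_\lambda$ gives $t(t-1)\sum_{i\le i'}(t^{i+i'-2}-Qu_iu_{i'})$ if $X=B$, and $(t-1)\sum_{i<i'}(t^{i+i'-2}-Qu_iu_{i'})$ if $X=D$.
\end{itemize}
We have $\sum_{i\le i'}u_iu_{i'}=Z+OV$.
If $X=D$, then $u_{2a}=tu_{2a-1}$, and so $\sum_{i<i'}u_iu_{i'}=(t+1+t^{-1})OV-Z$.
In both types the total is
$$
(1-q)[\Phi_\lambda]=O_0(\sigma t^{2-2e}-q)+(q-t)(O+\gamma Qt^nO^*)+Qt(1-\gamma q)Z+Q(\gamma q-t^2)OV.
$$
We must show that this expression is unchanged when we replace $\lambda$ by $\lambda^c$, apply the bar, and multiply by $-q\sigma$.
The first two operations send $u_i$ to $Qt^{1-n}u_{n+1-i}$.
Hence they send $O$ to $Qt^{1-n}O^*$ and $O^*$ to $Qt^{1-n}O$, and they multiply $Z$ and $OV$ by $Q^2t^{2-2n}$.
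They also send $O_0$ to $t^{2-2e}O_0$.
On substituting, each of the four terms is seen to be unchanged.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:series}}
By Propositions~\ref{prop:D} and \ref{prop:B}, it remains to prove $g^X_\lambda=1$ for $\lambda\in\Par^X$.
Put $S_2=0$ in (\ref{eq:R}).
By Lemma~\ref{lem:F} (2) and (4) we get $R^X_\lambda(S_1,0)=c^X_\lambda(S_1)$, so $g^X_\lambda(0)=1$.

We use induction on $l(\lambda)$, starting from $g^X_\emptyset=1$.
For $\lambda\neq\emptyset$ take $n=l(\lambda)$ and $m=\lambda_1$.
Then $\lambda^c\in\Par^X$ and $l(\lambda^c)<n$.
By (\ref{eq:reflR}) and Lemma~\ref{lem:refl}, $g^X_\lambda(q^ms)\doteq g^X_{\lambda^c}(q^ms^*)=1$.
So $g^X_\lambda$ is a monomial with value $1$ at $0$, and hence equals $1$.
\end{demo}

\subsection{End of the proof}

\begin{demo}{Proof of Theorem~\ref{thm:main}}
Part (1) is now proved for $X=B$ and $X=D$.

Let $X=C$, $m=2r$ and $l=2r'$.
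Apply $I_r\otimes I_{r'}$ to $\Pi(z;y,y')=\Pi(z;y)\Pi(z;y')$, with at least $r+r'$ variables $z_i$.
By Lemma~\ref{lem:kernel} (2), for $l(\lambda)\le r+r'$ we obtain
\begin{equation}
\label{eq:double}
(I_r\otimes I_{r'})K_\lambda(y,y')=\xi^{-|\lambda|}b_\lambda^{-1}R^D_\lambda(t^{-m},t^{-l}).
\end{equation}
This vanishes unless $\lambda\in\Par^D$ and $l(\lambda)\le m$.
By Proposition~\ref{prop:Mimachi}, it is the coefficient of $\check P_{\rec{m+l;\lambda'}}$ in $\check P_{\rec m}\check P_{\rec l}$.

It remains to interchange $q$ and $t$, which turns $\varphi(u)$ into $1/\varphi(u)=(q/t)\varphi(1/(qtu))$.
The factors $\varphi(q^{\lambda_i-j}t^{\lambda'_j-i})$ of $L^D_\lambda$, divided by $b_\lambda$, become the corresponding factors of $L^C_{\lambda'}$.
Each of the other factors $\varphi$ becomes $q/t$ times a factor of $L^C_{\lambda'}(q^m,q^l)$.
Here a box $(i,j)\in J$ is matched with $(j,i)\in\lambda'$, and a box $(i,j)\in H$ with $(j,i-1)\in\lambda'$.
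There are $|\lambda|/2$ such factors in the numerator and $|\lambda|$ in the denominator, while $\xi^{-|\lambda|}$ becomes $(q/t)^{|\lambda|/2}$.
So the powers of $q/t$ cancel, and the coefficient is $L^C_{\lambda'}(q^m,q^l)$.

For (2) we may assume $m>0$. Let $p=P^D_{\overline{\rec m}}$.
If $n$ is odd, the signed permutation $w$ of Subsection~4.3 maps $P^D_{\rec m}$ to $p$.
By Proposition~\ref{prop:Pieri} (2), Lemma~\ref{lem:interp} (2) and Proposition~\ref{prop:D}, we then have $R^p_{\lambda\emptyset}=0$ unless $\lambda^c\in\Par^D$, that is, unless $\lambda\in\Odd'(m^n)$.
By Proposition~\ref{prop:RW} and Lemma~\ref{lem:F} (1), $R^p_{\lambda\emptyset}$ does not depend on $n$, so the same holds for even $n$.
Hence
$$
P^D_{\overline{\rec m}}P^D_{\rec l}=\sum_{\mu\in\Par^D(m^{n-1})}a_\mu P^D_{\rec{m+l;(m,\mu_1,\dots,\mu_{n-1})}}
$$
for some $a_\mu\in\FF$.

Put $x_n=1$. The left hand side becomes $P^B_{\rec m}P^B_{\rec l}$ in $n-1$ variables.
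By Proposition~\ref{prop:branch}, the term $\mu$ contributes to $P^B_{\rec{m+l;\eta}}$ only if $m\ge\eta_1\ge\mu_1\ge\eta_2\ge\mu_2\ge\cdots$.
This forces $\mu=(\eta_2,\eta_2,\eta_4,\eta_4,\dots)$.
For $\eta=\mu$ the branching coefficient is $1$.
So $a_\mu=L^B_\mu(q^m,q^l)$ by part (1).
\end{demo}

\section{A vanishing integral and the range $0<k<n$}

In this section we record the dual form of the main theorem, and show that it has no counterpart for intermediate $k$.

\subsection{A vanishing integral}

For $0<q,t<1$, the functional $I_r$ is the normalized integral over the torus against the Koornwinder density with parameters $\pm\sqrt t,\pm\sqrt{qt}$.
Equation (\ref{eq:double}) and Theorem~\ref{thm:series} give the following.

\begin{corollary}
\label{cor:vanish}
Let $l(\lambda)\le r+r'$.
Then $(I_r\otimes I_{r'})K_\lambda(y,y')=0$ unless $\lambda$ has even columns and $l(\lambda)\le2\min(r,r')$.
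In that case
$$
(I_r\otimes I_{r'})K_\lambda(y,y')=(t/q)^{|\lambda|/2}\,b_\lambda^{-1}L^D_\lambda(t^{-2r},t^{-2r'}).
$$
\end{corollary}

For $q=t$ this describes the irreducible representations of $\mathbf{Sp}_{2r+2r'}$ that have a vector fixed by $\mathbf{Sp}_{2r}\times\mathbf{Sp}_{2r'}$.
It is a Koornwinder counterpart of the double integral in \cite[Conjecture~3]{Rains2005}.
Related vanishing integrals were proved by Rains and Vazirani \cite{RV2007} by Hecke algebra methods.

\subsection{Sharpness}

For integers $l>m\ge0$ with $l-m$ odd, put
$$
\Psi_{m,l}=P^B_{\rec m}(x_1,\dots,x_n)\,P^B_{((l/2)^k)}(x_1,\dots,x_k)\,(x_{k+1}\cdots x_n)^{l/2}.
$$
For $q=t$ and $l=m+2a+1$, this is the right hand side of Theorem~\ref{thm:Okada}, up to a factor independent of $m$ and $l$.
We ask whether any family of polynomials can play the role of the intermediate symplectic characters for these products.

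\begin{prop}
\label{prop:sharp}
Let $0<k<n$ and $0\le q,t<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are Laurent polynomials $\Xi_\kappa$ in $x_1^{1/2},\dots,x_n^{1/2}$, indexed by the half-integral dominant weights of $B_n$, with two properties.
The top homogeneous component of $\Xi_\kappa$ is symmetric and has degree $|\kappa|$.
Each $\Psi_{m,l}$ is a linear combination of the $\Xi_{\rec{m+l;\lambda}}$ with $\lambda\subset(m^n)$.
\item[(ii)] $q=0$ or $q=t$.
\end{enumerate}
\end{prop}

\begin{demo}{Proof}
Assume (i). Then $\Psi_{0,3}$ is a multiple of $\Xi_{\rec3}$, and it has the same top component as $\Psi_{1,2}$.
So $\Psi_{1,2}-\Psi_{0,3}$ is a combination of the $\Xi_{\rec{3;(1^j)}}$ with $j\ge1$.
Its component of degree $3n/2-1$ is therefore symmetric.
By Proposition~\ref{prop:RW}, with $c=c^B_{(1)}$, that component is
$$
(x_1\cdots x_n)^{3/2}\Big(c(q)\sum_{i\le n}x_i^{-1}+\big(c(q^2)-c(q^3)\big)\sum_{i\le k}x_i^{-1}\Big).
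$$
Since $0<k<n$, we get
$$
0=c(q^2)-c(q^3)=\frac{q(1-t)(t-q)}{(1-qt)(1-q^2t)},
$$
which is (ii).

Conversely, take $(\tau,\tau_1,\tau_2)=(t,t,-1)$ if $q=0$, and $(0,0,-1)$ if $q=t$.
By Macdonald's formula for Hall--Littlewood polynomials, or by Weyl's formula, we have $\Sym_k^+\big((x_1\cdots x_k)^{l/2}\big)=P^B_{((l/2)^k)}$.
The function $\Xi_\kappa=P^{(k,n-k)}_\kappa$ is a Laurent polynomial.
Its top component is $P_\kappa$, because all exponents in $P_\kappa$ are positive and each $\Theta(x^\ep)$ stays bounded as $x$ is scaled to infinity.
Now (i) follows from Theorem~\ref{thm:allk} (1) with $a=(l-m)/2$.
\end{demo}

\end{document}
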